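\documentclass[aps,prd,amsmath,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Radially stable electric wormholes supported by a charged scalar field without self-interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mirror symmetric wormholes of the Einstein-Klein-Gordon-Maxwell system with a complex phantom field of mass $\mu$ and charge $q$. Such wormholes have been obtained numerically with a quartic self-interaction $\lambda>0$, and it has been conjectured that none exists for $\lambda=0$. We prove that the conjecture holds for $q^2\le4\pi\mu^2$ and fails immediately above this value. For $4\pi\mu^2<q^2<8\pi\mu^2$ and any real $\lambda$, zero included, we prove that a smooth, asymptotically flat wormhole exists for every sufficiently large throat radius, and we give its limiting mass, charge and frequency in closed form. We also prove that these wormholes are linearly stable under spherical perturbations, including those that change the radius of the throat.
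\end{abstract}

\maketitle

\section{Introduction}

General Relativity admits traversable wormholes only if the matter violates the null energy condition \cite{MT}. Once this is allowed, two questions arise: which fields can hold a throat open, and whether the throat survives a small disturbance. The oldest examples use a massless phantom scalar, that is, a field with a reversed kinetic term \cite{Ellis,Bronnikov}.

A massive phantom field has so far required a further ingredient. Mirror symmetric wormholes were constructed in Refs.~\cite{DFKK,Chew} from a complex field with a quartic self-interaction $\lambda$, and Ref.~\cite{Carvente} showed that $\lambda$ cannot vanish. Jaramillo, Lira, Mart\'inez-Carbajal and N\'u\~nez \cite{JLMN} coupled the field to electromagnetism through a gauge covariant derivative. They found electric wormholes numerically for $\lambda>0$ and $\tilde q:=q/(\sqrt{8\pi}\mu)\le0.5$, and described their behavior for large $\lambda$. They conjectured that the charge cannot replace the self-interaction, and they suggested that equilibrium might be lost beyond a maximal charge.

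Regarding the second question, growing radial modes have been found for the massless field \cite{GGS1}, for its extension with a source-free Maxwell field \cite{GGS2,BS}, and for the neutral complex field with self-interaction \cite{DFKK}. Radial stability has been reported for other sources, among them thin shells \cite{PV,ER,shell}, a phantom fluid with a prescribed position-dependent pressure response \cite{BLNS}, and, in a recent numerical mode analysis, a scalar whose kinetic term changes sign \cite{BI}. We know of no earlier existence proof or stability analysis for the model of Ref.~\cite{JLMN}.

In this work we show that the self-interaction is not needed, and that the wormholes which do without it can be stable. The mechanism is simple. Phantom quanta have negative inertia, so gravity drives them apart while their like charges draw them together. The electric effect wins for $q^2>4\pi\mu^2$, the same value that limits ordinary charged boson stars in the Newtonian regime \cite{JvdB}. We prove three statements:
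\begin{itemize}
\item[(I)] For $\lambda=0$ there is no mirror symmetric wormhole if $0<|\tilde q|\le1/\sqrt2$.
\item[(II)] For $1/\sqrt2<|\tilde q|<1$ and any $\lambda$ there is one for every sufficiently large throat radius.
\item[(III)] The wormholes in (II) are linearly stable under spherical perturbations.
\end{itemize}
The arguments are analytic. The scalar field forms a wall whose limiting profile is the one-dimensional Schr\"odinger-Newton ground state of Choquard and Stubbe \cite{CS}. We use a shooting argument, as was done for that equation in Ref.~\cite{CSV} and for phantom Einstein-Yang-Mills wormholes in Ref.~\cite{Sobak}.

Section~\ref{sec:setup} presents the equations and the global quantities. Section~\ref{sec:sol} states (I)--(III) precisely and proves them, with two computations deferred to the appendices. Section~\ref{sec:conc} contains the conclusions. We set $c=G=1$ and use the signature $(-,+,+,+)$.

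\section{Theoretical setup}\label{sec:setup}

\subsection{Field equations}

The action is that of Ref.~\cite{JLMN},
\begin{equation}
\mathcal S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R}{16\pi}+\frac12\left(g^{\mu\nu}D_\mu\Phi(D_\nu\Phi)^*+\mu^2|\Phi|^2-\frac\lambda2|\Phi|^4\right)-\frac14F_{\mu\nu}F^{\mu\nu}\right],
\end{equation}
with $D_\mu=\nabla_\mu+iqA_\mu$ and, without loss of generality, $q>0$. We measure lengths in units of $1/\mu$ and define
\begin{equation}
\kappa=\frac{q}{\sqrt{4\pi}\,\mu}=\sqrt2\,\tilde q\ ,\qquad \Lambda=\frac{\lambda}{4\pi\mu^2}\ .
\end{equation}
Using the proper radial distance $x$, we take
\begin{equation}\label{metric}
ds^2=-N^2dt^2+dx^2+R^2d\Omega^2,\qquad \Phi=\frac{u(x)}{\sqrt{4\pi}}\,e^{i\omega t},\qquad A=V(x)\,dt\ .
\end{equation}
Let $W=\omega+qV$, let $w=W/N$ be the local frequency, and let $Q=-\sqrt{4\pi}R^2V'/N$ be the enclosed charge in Gaussian units. A prime denotes $d/dx$. The field equations are
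\begin{subequations}\label{static}
\begin{align}
(NR^2u')'&=NR^2\left(1-w^2-\Lambda u^2\right)u\ ,\label{equ}\\
Q'&=\kappa R^2wu^2,\qquad W'=-\kappa NQ/R^2,\label{eqQ}\\
(R^2N')'&=NR^2\left[Q^2/R^4+u^2\left(1-2w^2-\tfrac12\Lambda u^2\right)\right],\label{eqN}\\
(R'/N)'&=(R/N)\left(u'^2+w^2u^2\right),\label{eqR}
\end{align}
\end{subequations}
together with the $xx$ Einstein equation
\begin{equation}\label{constraint}
R'^2-1+2RR'\frac{N'}N+\frac{Q^2}{R^2}+R^2\left[u'^2+u^2\left(w^2-1+\tfrac12\Lambda u^2\right)\right]=0\ .
\end{equation}
The left-hand side of Eq.~\eqref{constraint} is constant by Eqs.~\eqref{static}, so it suffices to impose it at one point.

\subsection{Global quantities}

We define functions $M$, $J$ and $\varpi$ by
\begin{equation}\label{running}
R'^2=1-\frac{2M}R+\frac{Q^2}{R^2}\ ,\qquad J=\frac{R'}N\ ,\qquad \varpi=wR'-\frac{\kappa Q}R\ .
\end{equation}
Equations \eqref{static} and \eqref{constraint} give
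\begin{equation}\label{runningder}
M'=\frac{QQ'}R-\frac{R^2R'}2\left[u'^2+u^2\left(1+w^2-\tfrac12\Lambda u^2\right)\right],\qquad
\varpi'=Rw\left[u'^2+(w^2-\kappa^2)u^2\right].
\end{equation}
Thus $M$, $Q$, $J$ and $\varpi$ are constant where the scalar field vanishes, and there the solution is Reissner-Nordstr\"om. For a decaying field, $M_\infty$ and $Q_\infty$ are the total mass and charge seen from one end, and $\mathcal N=Q_\infty/\kappa$ is the particle number on that side. If $t$ is normalized so that $N\to1$, and $V\to0$, then $\omega=\varpi_\infty$.

\section{Solutions}\label{sec:sol}

\subsection{Boundary conditions}

As in Ref.~\cite{JLMN}, a mirror symmetric wormhole is a regular solution with $N,R>0$ and
\begin{equation}\label{bc}
u'=N'=R'=Q=0\ \text{ at }x=0,\qquad N,R'\to1,\quad u,V\to0\ \text{ as }x\to\infty,\qquad |\omega|\le1\ .
\end{equation}
It extends smoothly to $x<0$ with $Q$ odd and $u,N,R,V$ even. At the throat, whose radius is $\G=R(0)$, Eq.~\eqref{constraint} becomes
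\begin{equation}\label{throat}
\G^{-2}=u(0)^2\left[w(0)^2-1+\tfrac12\Lambda u(0)^2\right].
\end{equation}
The equations are invariant under $(W,Q)\to(-W,-Q)$, so we may assume $w(0)\ge0$.

\subsection{A lower bound on the charge}

\emph{(I) Let $0<\kappa\le1$. For $\Lambda=0$ there is no mirror symmetric wormhole, with or without nodes. For $\Lambda<0$ there is none in which $|u|$ is nonincreasing for $x>0$.}

To prove this, set $I(x)=\int_0^xNR^2u^2(w^2-1+\frac12\Lambda u^2)\,dx$ and $Z=W^2-N^2$. Equations \eqref{eqQ} and \eqref{eqN} integrate to $R^2N'+WQ/\kappa=-I$, and hence
\begin{equation}\label{Zeq}
\frac{R^2}{2N}\,Z'=-\kappa WQ-R^2N'=I+\left(\frac1\kappa-\kappa\right)WQ\ .
\end{equation}
For $\Lambda\le0$, Eq.~\eqref{throat} gives $w(0)>1$, so $Z(0)>0$. On the maximal interval $[0,x_1)$ where $Z>0$ we have $w>1$, and therefore $WQ\ge0$. If $\Lambda=0$, clearly $I\ge0$ there. If $\Lambda<0$ and $uu'\le0$, the same follows from
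\begin{equation}
\left(I+NR^2uu'\right)'=NR^2\left(u'^2-\tfrac12\Lambda u^4\right)\ge0\ .
\end{equation}
By Eq.~\eqref{Zeq}, $Z$ is nondecreasing. Hence $x_1=\infty$ and $\omega^2-1=Z(\infty)>0$, which contradicts Eq.~\eqref{bc}.

\subsection{Solutions with a large throat}

\emph{(II) Fix $\Lambda\in\mathbb R$ and $1<\kappa^2<2$, and let $\sigma=\sqrt{\kappa^2-1}$. For every sufficiently large $\G$ there is a smooth mirror symmetric wormhole with throat radius $\G$, whose scalar field is positive, decreasing in $|x|$ and exponentially decaying. As $\G\to\infty$,}
\begin{equation}\label{limits}
\frac{M_\infty}{\G}\to1\ ,\qquad\frac{Q_\infty}{\G}\to\frac\kappa\sigma\ ,\qquad\omega\to-\sigma\ ,\qquad N(0)\to\frac1\sigma\ .
\end{equation}

Note that $0<\sigma<1$. Below, $c$ and $C$ denote positive constants independent of $\G$. Except in Eq.~\eqref{limits}, we normalize $t$ by $N(0)=1$.

\subsubsection{The wall}

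Let $\ep=\G^{-1/3}$, $y=\ep x$, and
\begin{equation}
u=\ep^2U,\quad w=1+\tfrac12\ep^2v,\quad R=\ep^{-3}r,\quad (M,Q)=\ep^{-3}(\hat M,\hat Q),\quad R'=P,\quad N'/N=\ep^3\Gamma\ .
\end{equation}
With $\Pi=\ep^{-2}(1-w^2-\Lambda u^2)=-v-\ep^2(v^2/4+\Lambda U^2)$, Eqs.~\eqref{static} become
\begin{equation}\label{scaled}
\begin{aligned}
U_{yy}+\ep^2(2P/r+\Gamma)U_y&=\Pi U\ ,& v_y&=-2\big(\kappa\hat Q/r^2+w\Gamma\big)\ ,\\
\hat Q_y&=\kappa r^2wU^2,& r_y&=\ep^2P\ ,\\
P_y&=\ep^2\Gamma P+r\big(\ep^2U_y^2+w^2U^2\big)\ ,&
\Gamma_y&=\ep^2\Big(\frac{\hat Q^2}{r^4}-\Gamma^2-\frac{2P\Gamma}r\Big)+U^2\big(1-2w^2-\tfrac12\ep^4\Lambda U^2\big)\ .
\end{aligned}
\end{equation}
At $y=0$ we set $U=\alpha>0$, $r=1$ and $U_y=\hat Q=P=\Gamma=0$. To satisfy Eq.~\eqref{throat}, $v(0)$ is the root near $\alpha^{-2}$ of $v+\ep^2(v^2/4+\Lambda\alpha^2/2)=\alpha^{-2}$. On compact intervals the solution depends continuously on $(\alpha,\ep)$, including at $\ep=0$. By Eq.~\eqref{eqR}, $P>0$ and $r\ge1$ for $y>0$.

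At $\ep=0$ we have $r=w=1$, $\hat Q=\kappa P$ and $\Gamma=-P$. What remains is the Schr\"odinger-Newton system, with its first integral:
\begin{equation}\label{SN}
U_{yy}=-vU,\qquad v_y=-2\sigma^2P,\qquad P_y=U^2,\qquad U_y^2+vU^2+\sigma^2P^2=1\ .
\end{equation}

Call a solution \emph{crossing} if $U(y_1)=0$ and $U_y<0$ on $(0,y_1]$ for some $y_1$. Call it \emph{turning} if $U>0$ on $[0,y_1]$ and $U_y(y_1)>0$ for some $y_1$. These conditions exclude each other. Since $U_{yy}(0)<0$ for small $\ep$, both are open in $(\alpha,\ep)$.

Both types occur at $\ep=0$. The functions $\bar U=U/\alpha$ and $\bar v=\alpha^2v$ of $\xi=y/\alpha$ start at $1$ and obey $\bar U_{\xi\xi}=-\bar v\bar U$, $\bar v_{\xi\xi}=-2\sigma^2\alpha^6\bar U^2$. As $\alpha\to0$, $\bar U\to\cos\xi$, so the solution is crossing. As $\alpha\to\infty$, in the variable $\tau=\sqrt2\sigma\alpha^3\xi$ we get $\bar U\to1$, $\bar v\to1-\tau^2/2$ and $2\sigma^2\alpha^6\bar U_\tau\to\tau^3/6-\tau$. The last limit is positive at $\tau=3$, so the solution is turning.

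By openness and connectedness, for each small $\ep$ there is a value $\alpha_\ep$, in a fixed compact interval of $(0,\infty)$, whose solution is of neither type. We shall show that it is a wormhole. A statement that failed for arbitrarily small $\ep$ would fail along a sequence. It is therefore enough to prove (II), and (III) below, along sequences $\ep\to0$ with $\alpha_\ep\to\alpha_*$.

The limit solution $(U_*,v_*,P_*)$ of Eqs.~\eqref{SN} is also of neither type, and $v_*$ is strictly decreasing. If $U_*$ vanished before its derivative, the solution would be crossing. If the derivative vanished first, at $y_1>0$, then $v_*(y_1)\le0$; thus $v_*<0$ afterwards and the solution would be turning. Hence $U_*>0>U_{*y}$ for $y>0$. The solution is then global, and $v_*\to-\infty$ by concavity.

We need a decay estimate that also holds for $\ep>0$. Suppose that $U>0>U_y$, $\Pi\ge9$ and $\ep^2|2P/r+\Gamma|\le1$ on $[y_0,y_1)$. Then $h=U_y/U$ satisfies $h_y\ge9-h^2-|h|\ge3$ whenever $h\ge-2$. Since $h$ cannot reach zero, $h\le-2$ on $[y_0,y_1-1)$. Moreover, $Nr^2|U_y|$ decreases and $Nr^2$ changes by less than a factor $3$ on a unit interval. So $|U_y(y)|\le3U(y-1)$ for $y\ge y_0+1$, and
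\begin{equation}\label{decay}
U+|U_y|\le C\big(U(y_0)+|U_y(y_0)|\big)\,e^{-2(y-y_0)}\qquad\text{on }[y_0,y_1)\ ,
\end{equation}
with an absolute constant $C$. In particular $U_*+|U_{*y}|\le Ce^{-2y}$ and $|v_*|\le C(1+y)$. The first integral then gives $P_*(\infty)=1/\sigma$.

\subsubsection{The exterior}

Let $\mathbf d=(\hat M,\hat Q,\varpi)$. At $\ep=0$ this is $\big(\frac12(1+\sigma^2P_*^2),\kappa P_*,-\sigma^2P_*\big)$, which tends to
\begin{equation}
\mathbf d_*=(1,\kappa/\sigma,-\sigma)
\end{equation}
as $y\to\infty$. Equations \eqref{running} express $P$ and $w$ through $\mathbf d$ and $1/r$. With $H=U_y^2+U^2(v+\ep^2v^2/4+\ep^2\Lambda U^2/2)$, the constraint gives
\begin{equation}\label{ext}
\Gamma=\frac1{Pr^2}\Big(\hat M-\frac{\hat Q^2}r-\frac{r^3H}2\Big),\qquad
v_y=-\frac2{r^2}\Big(D-\frac{wr^3H}{2P}\Big),\qquad D=\kappa\hat Q+\frac wP\Big(\hat M-\frac{\hat Q^2}r\Big).
\end{equation}
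For $\mathbf d=\mathbf d_*$ and $s=r-1\ge0$, one finds
\begin{equation}\label{RN}
P^2=\frac{1+\sigma^2s^2}{\sigma^2r^2}\in\Big[\frac1{\kappa^2},\frac1{\sigma^2}\Big],\qquad
w=\frac{1-\sigma^2s}{\sqrt{1+\sigma^2s^2}}\in(-\sigma,1],\qquad
D=\frac{\sigma r^2}{1+\sigma^2s^2}\ge\sigma\ .
\end{equation}
The variable $1/r$ lies in the compact set $[0,1]$. By continuity there is $\gamma>0$ such that $|\mathbf d-\mathbf d_*|\le\gamma$ and $r^3|H|\le\gamma$ imply
\begin{equation}\label{box}
c\le P\le C,\qquad-\tfrac12(1+\sigma)\le w\le2,\qquad|\Gamma|\le C/r^2,\qquad-C\le v_y<0\ .
\end{equation}

Choose $y_0$ large, with $v_*(y_0)<-11$, and then $\ep$ small. By convergence to the limit solution, $U>0>U_y$ on $(0,y_0]$, and
\begin{equation}\label{boot}
U>0>U_y,\qquad\Pi>9,\qquad|\mathbf d-\mathbf d_*|<\gamma,\qquad r^3|H|<\gamma
\end{equation}
hold at $y_0$, the last two with $\gamma/4$ in place of $\gamma$. Let $[y_0,y_1)$ be the maximal interval on which the solution exists and obeys Eqs.~\eqref{boot}.

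On this interval, Eqs.~\eqref{box} give $r+|v|\le Cy$, and Eq.~\eqref{decay} gives $U+|U_y|\le Ce^{-2y}$. The constants do not depend on $y_0$. Then Eqs.~\eqref{eqQ} and \eqref{runningder} yield
\begin{equation}\label{tail}
r^3|H|+|\mathbf d_y|+|(\ln J)_y|\le Cy^4e^{-4y}\ .
\end{equation}
For large $y_0$, the last two conditions in Eqs.~\eqref{boot} therefore hold with $\gamma/2$. Next, $w$ decreases from $w(y_0)=1-O(\ep^2)<1$ and stays above $-(1+\sigma)/2>-1$. This is where $\kappa^2<2$ is used. For small $\ep$ it follows that $1-w^2\ge1-w(y_0)^2$, and so $\Pi>10$.

If $y_1$ were finite, all unknowns would be bounded and the solution would extend to $y_1$. There, either $U$ or $U_y$ would vanish, but not both, by uniqueness. In the first case the solution is crossing. In the second, $U_{yy}(y_1)>0$ and it is turning. Both are excluded, so $y_1=\infty$.

Consequently $R\to\infty$, and $M$, $Q$, $\varpi$ and $J>0$ converge exponentially. Rescaling $t$ so that $N\to1$, and setting $\omega=\varpi_\infty$ and $V=(W-\omega)/q$, we obtain a solution of Eqs.~\eqref{bc}. After this rescaling $N(0)$ equals the former $J_\infty$. Letting $\ep\to0$ and then $y_0\to\infty$ in Eq.~\eqref{tail} gives $\mathbf d(\infty)\to\mathbf d_*$ and $J_\infty\to1/\sigma$, which is Eq.~\eqref{limits}. This proves (II).

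For later use we fix one such $y_0$ and record that, on $y\ge0$,
\begin{equation}\label{bounds}
\begin{gathered}
c\le N\le C,\qquad P+|w|\le C,\qquad r^2|\Gamma|+|\hat Q|\le C,\qquad r+|\Pi|\le C(1+y),\\
U+|U_y|\le Ce^{-2y};\qquad\quad \Pi>9,\quad U_y/U\le-2,\quad P\ge c\quad\text{for }y\ge y_0\ .
\end{gathered}
\end{equation}

\subsection{Spherical perturbations}

A gauge that fixes the areal radius is singular at the throat and can hide the unstable mode \cite{GGS1,CPS}. We keep instead the form \eqref{metric} of the metric, with time-dependent $N$ and $R$. Any spherical perturbation can be brought to this form by integrating in $x$ from the throat. Since the background has no nodes, the phase of $\Phi$ can be eliminated, as in the pulsation theory of boson stars \cite{GW}. We use $u=\sqrt{4\pi}|\Phi|$ and $n=Q/\kappa$ as matter variables (Appendix~\ref{app:lin}), and write
\begin{equation}
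X=(\rho,\delta u,\delta n),\qquad\rho=\delta R=N\beta\ .
\end{equation}
The perturbation of $N$ is determined by $X$ up to a reparametrization of $t$. Because $n'(0)\ne0$, the residual freedom $x\to x+\xi(t)$, with a compensating change of $t$, lets us impose $\delta n(t,0)=0$. No parity is assumed.

The masses and charges of the two ends are conserved, and we consider perturbations that leave them unchanged. This is automatic for a mode of nonzero, possibly complex, frequency. The Einstein constraints then reduce to
\begin{equation}\label{mom}
N\beta'=j:=Ru'\delta u+w\,\delta n/R\ .
\end{equation}
We introduce
\begin{equation}
a=\delta(Ru),\qquad b=\frac{\ep\,\delta n}{Ru},\qquad S=\frac{\delta n'}{Ru}-2wa=\frac{(rUb)_y}{rU}-2wa,\qquad\beta_0=\beta(0)\ .
\end{equation}
The quantity $S/(Ru)$ is the perturbation of the local frequency. The energy norm is
\begin{equation}
\|X\|^2=\int\left[a_y^2+(1+|\Pi|)a^2+b^2+\ep^{-2}S^2\right]dy\ .
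\end{equation}
Let $\mathcal H$ be the Hilbert space of solutions of Eq.~\eqref{mom} with $b(0)=0$ and finite norm $(\|X\|^2+\beta_0^2)^{1/2}$. It is parametrized by $(a,b,\beta_0)$. By a finite-energy perturbation we mean a smooth solution of the linearized equations that is twice continuously differentiable in $t$ with values in $\mathcal H$.

\emph{(III) For sufficiently large $\G$, every finite-energy spherical perturbation of the wormhole in (II) is bounded in $\mathcal H$ for all times. In particular there is no growing mode, oscillatory or not. In proper time at the throat, the lowest frequency of the reduced problem \eqref{weak} is $(1+o(1))/\G$, and all others are at least $c\,\G^{-2/3}$.}

\subsubsection{Potential and kinetic energies}

In Appendix~\ref{app:lin} we derive
\begin{equation}\label{weak}
\mathcal A(X,\tilde X)+\mathcal K(\ddot X,\tilde X)=0\qquad\text{for all }\tilde X\in\mathcal H\ ,
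\end{equation}
where the symmetric forms $\mathcal A$ and $\mathcal K$ are given on the diagonal by
\begin{align}
\mathcal A(X)={}&\int N\Big\{(R\,\delta u')^2+(1-w^2)(a^2+2Ru\rho\,\delta u)+S^2+j^2-\frac{\kappa^2\delta n^2}{R^2}+3\Big(\frac{N'^2}{N^2}-\frac{Q^2}{R^4}\Big)\rho^2\nonumber\\
&\qquad+4\rho\Big(Ru'\delta u'+\frac{N'}Nj+\frac{\kappa Q\,\delta n}{R^3}\Big)+u'^2\rho^2-\Lambda\big(3R^2u^2\delta u^2+4Ru^3\rho\,\delta u+\tfrac12u^4\rho^2\big)\Big\}dx\ ,\label{A}\\
\mathcal K(X)={}&\lim_{L\to\infty}\left\{\int_{-L}^L\frac1N\Big(\rho^2+R^2\delta u^2+\frac{\delta n^2}{R^2u^2}\Big)dx-\Big[\frac{R\beta^2}J\Big]_{-L}^L\right\}.\label{K}
\end{align}
Both forms are regular at the throat, but neither has a definite sign. However, Eqs.~\eqref{eqR} and \eqref{mom} give, for $x\neq0$,
\begin{equation}
\frac1N\Big(\rho^2+R^2\delta u^2+\frac{\delta n^2}{R^2u^2}\Big)-\Big(\frac{R\beta^2}J\Big)'
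=\frac{R^2}N\Big(\delta u-\frac{u'\rho}{R'}\Big)^2+\frac1{NR^2u^2}\Big(\delta n-\frac{n'\rho}{R'}\Big)^2.
\end{equation}
If $\beta_0=0$, then $\beta^2/J\to0$ at the throat, since $J'(0)>0$. Therefore
\begin{equation}\label{Kpos}
\mathcal K(X)\ge0\qquad\text{whenever }\beta_0=0\ .
\end{equation}

We now estimate the two forms. It suffices to treat $x>0$; the other half follows by reflection and shares the value $\beta_0$. In scaled variables
\begin{equation}\label{subs}
R\,\delta u=a-\ep^2U\rho,\qquad\delta n/R=\ep Ub,\qquad N\beta_y=j/\ep=wUb+\ep^2U_y(a-\ep^2U\rho)\ .
\end{equation}
With Eqs.~\eqref{bounds}, the last relation gives
\begin{equation}\label{beta}
\sup|\beta-\beta_0|+\int(1+y)|\beta_y|\,dy\le C\big(\|X\|+\ep^4|\beta_0|\big)\ .
\end{equation}
It follows that $R\,\delta u'/\ep-a_y$ and $j/\ep-wUb$ have $L^2(dy)$ norm at most $C\ep^2(\|X\|+|\beta_0|)$. Substitution in Eq.~\eqref{A} gives
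\begin{gather}
\ep^{-1}\mathcal A=\mathcal Q+3\ep^4\int N^3\Big(\Gamma^2-\frac{\hat Q^2}{r^4}\Big)\beta^2dy+O\big(\ep^2\|X\|^2+\ep^2\|X\||\beta_0|+\ep^4\beta_0^2\big)\ ,\\
\mathcal Q=\int N\left[a_y^2+\Pi a^2+\ep^{-2}S^2-(\kappa^2-w^2)U^2b^2\right]dy\ .\label{Qform}
\end{gather}
In the $\beta^2$ term, the interval $[0,y_0]$ carries weight $O(\ep^4)$. Beyond it we use $dy=dr/(\ep^2P)$ and $N=P/J$. At each fixed $r>1$, Eqs.~\eqref{ext} and \eqref{tail} give $J\to1/\sigma$ and
\[
P^2\big(\Gamma^2-\hat Q^2/r^4\big)\to\big(1-\kappa^2/\sigma^2\big)r^{-4}=-\sigma^{-2}r^{-4}\ .
\]
The integrand is bounded by $Cr^{-4}$, so dominated convergence yields
\begin{equation}
3\ep^4\int_0^\infty N^3\Big(\Gamma^2-\frac{\hat Q^2}{r^4}\Big)dy=-(\sigma+o(1))\,\ep^2\ .
\end{equation}

For the kinetic form, let $\ell(x)=R/J-\int_x^\infty RJ'J^{-2}dx$. Then $\ell'=N$, and $\ell-R/J\to0$ at infinity. An integration by parts turns the $\rho^2$ term and the boundary term of Eq.~\eqref{K} into $-\ell(0)\beta_0^2-2\int\ell\beta\beta'dx$. At $y=1$, dominated convergence gives
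\[
\ep^3\ell\to\frac1{P_*(1)}-\int_1^\infty\frac{P_{*y}}{P_*^2}\,dy=\sigma\ .
\]
Since $(\ep^3\ell)_y=\ep^2N$, we have $\ep^3\ell(0)\to\sigma$ and $\ep^3|\ell|\le C(1+y)$.

Adding the two halves and using Eq.~\eqref{beta}, we obtain, with $\hat{\mathcal A}=\mathcal A/\ep$ and $\hat{\mathcal K}=\ep^3\mathcal K$,
\begin{subequations}\label{forms}
\begin{align}
\hat{\mathcal A}&=\mathcal Q-(2\sigma+o(1))\,\ep^2\beta_0^2+O\big(\ep^2\|X\|^2+\ep^2\|X\||\beta_0|\big)\ ,\\
\hat{\mathcal K}&=-(2\sigma+o(1))\,\beta_0^2+O\big(\|X\|^2+\|X\||\beta_0|\big)\ .
\end{align}
\end{subequations}
The errors are uniform on $\mathcal H$. In Appendix~\ref{app:wall} we prove that, for small $\ep$,
\begin{equation}\label{coercive}
\mathcal Q\ge c_0\|X\|^2,
\end{equation}
with $c_0>0$ independent of $\ep$.

\subsubsection{Stability}

By Eqs.~\eqref{forms}, the displacement of the throat enters both energies with the same sign, opposite to that of $\mathcal Q$. We separate it from the other degrees of freedom by the usual argument for a quadratic form with one negative square.

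For small $z>0$, Eqs.~\eqref{forms} and \eqref{coercive} and Young's inequality give
\begin{equation}\label{pencil}
\hat{\mathcal A}-z\hat{\mathcal K}\ge\frac{c_0}2\|X\|^2+\left[2\sigma(z-\ep^2)-o(1)(z+\ep^2)-C(z+\ep^2)^2\right]\beta_0^2\ .
\end{equation}
For small $\ep$ this is positive definite when $z=z_*$, a small fixed number. It is also positive definite when $z=\theta\ep^2$ with any fixed $\theta>1$. On the other hand, the element $X_0$ with $a=b=0$ and $\beta_0=1$ has
\begin{equation}\label{trial}
\hat{\mathcal A}(X_0)=-(2\sigma+o(1))\ep^2,\qquad\hat{\mathcal K}(X_0)=-(2\sigma+o(1))\ .
\end{equation}

Take $\mathcal B=\hat{\mathcal A}-z_*\hat{\mathcal K}$ as an equivalent inner product on $\mathcal H$. Then $\hat{\mathcal K}$ is represented by a bounded self-adjoint operator. By Eqs.~\eqref{Kpos} and \eqref{trial}, its negative spectral subspace has dimension exactly one. Let $X_-$ span it and let $\mathcal H_+$ be its $\mathcal B$-orthogonal complement. This splitting is also orthogonal for $\hat{\mathcal K}$ and $\hat{\mathcal A}$, and on $\mathcal H_+$ we have $\hat{\mathcal K}\ge0$ and $\hat{\mathcal A}=\mathcal B+z_*\hat{\mathcal K}\ge\mathcal B$.

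Put $z_0=\hat{\mathcal A}(X_-)/\hat{\mathcal K}(X_-)$, which is less than $z_*$. The form $\hat{\mathcal A}-z_0\hat{\mathcal K}$ vanishes on $X_-$ and equals $\mathcal B+(z_*-z_0)\hat{\mathcal K}$ on $\mathcal H_+$, so it is nonnegative. Evaluating it on $X_0$ gives $z_0\ge(1+o(1))\ep^2$. Evaluating Eq.~\eqref{pencil} on $X_-$ with $z=\theta\ep^2$ gives $z_0<\theta\ep^2$. Hence
\begin{equation}
z_0=(1+o(1))\,\ep^2>0\ .
\end{equation}

Finally, write $X(t)=f(t)X_-+X_+(t)$ with $X_+\in\mathcal H_+$. Testing Eq.~\eqref{weak} with $X_-$ and with $\dot X_+$, we find
\begin{equation}
\ddot f+\ep^4z_0f=0,\qquad\frac d{dt}\left[\hat{\mathcal A}(X_+)+\ep^{-4}\hat{\mathcal K}(\dot X_+)\right]=0\ .
\end{equation}
Thus $f$ oscillates with frequency $\ep^2\sqrt{z_0}=(1+o(1))/\G$, while the conserved quantity bounds $\mathcal B(X_+)$ for all times. Since $\hat{\mathcal A}\ge z_*\hat{\mathcal K}\ge0$ on $\mathcal H_+$, the frequencies there are at least $\sqrt{z_*}\,\ep^2$. This proves (III). By Eq.~\eqref{Kpos}, $X_-$ has $\beta_0\ne0$, so the slow mode does change the throat radius.

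\section{Conclusions}\label{sec:conc}

We have determined the smallest charge at which a massive phantom field can support a mirror symmetric wormhole without self-interaction. None exists for $q^2\le4\pi\mu^2$, a range that contains all the charges explored in Ref.~\cite{JLMN}. They exist for $4\pi\mu^2<q^2<8\pi\mu^2$, so the conjecture of that work is false in general. The construction works for every $\lambda$, which also shows that a maximal charge, if there is one, cannot lie below $\tilde q=1$.

With $\mu$ restored, the new solutions have a wall of thickness of order $(\G/\mu^2)^{1/3}$ and, to leading order,
\begin{equation}
M_\infty=\G,\qquad Q_\infty=\frac{\kappa\,\G}{\sqrt{\kappa^2-1}},\qquad\mu\,\mathcal N=\frac{\G}{\sqrt{\kappa^2-1}},\qquad|\omega|=\mu\sqrt{\kappa^2-1}\ .
\end{equation}
Their mass is positive and their exterior is overcharged. The local frequency at the throat and $\omega$ have opposite signs.

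Unlike the phantom wormholes examined in Refs.~\cite{GGS1,GGS2,BS,DFKK}, these have no growing spherical mode. The throat frequency can be checked against the thin-shell description \cite{PV,ER,shell}. A dust shell with the limiting mass and charge, at rest at $R=\G$, has the effective potential $(1-\G/R)^2$ in its radial equation. Its frequency is $1/\G$, in agreement with (III).

Several questions remain open. We have not decided existence at $\lambda=0$ for $q^2\ge8\pi\mu^2$, where the limiting frequency reaches or exceeds $\mu$, and the proof gives no explicit lower bound for $\G$. The stability result is linear and restricted to spherical symmetry. A self-attracting wall may well fragment under nonspherical perturbations, and we make no claim about those.

\appendix

\section{Linearized equations}\label{app:lin}

Let $k_\mu=\partial_\mu\arg\Phi+qA_\mu$. For time-dependent fields in the gauge \eqref{metric}, Maxwell's equations read $n'=R^2u^2k_t/N$ and $\dot n=NR^2u^2k_x$. They determine $k_\mu$ and imply current conservation, while $dk=qF$ becomes a wave equation for $n$. That equation, the equation for $u$, and the $tt$ and $\theta\theta$ Einstein equations are the Euler-Lagrange equations of
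\begin{gather}
\mathcal L=N'RR'+N\Big(\frac{R'^2+1}2+T+\mathcal U\Big)-\frac1{2N}\Big(\dot R^2+R^2\dot u^2+\frac{\dot n^2}{R^2u^2}\Big)\ ,\\
T=\frac{R^2u'^2}2+\frac{n'^2}{2R^2u^2}\ ,\qquad\mathcal U=\frac{R^2u^2}2-\frac{\Lambda R^2u^4}4-\frac{\kappa^2n^2}{2R^2}\ .
\end{gather}
Write $\nu=\delta N$ and $\mathcal C(X)=R(N\beta'-j)$. The remaining Einstein equations, $tx$ and $xx$, linearize to
\begin{equation}\label{xx}
\partial_t\mathcal C(X)=0,\qquad RR'\Big(\frac\nu N\Big)'=\frac{R\ddot\rho}{N^2}-\frac{N'}N(R\rho)'-R'\rho'+\delta(\mathcal U-T)\ .
\end{equation}
The background equations for $u$, $n$ and $R$ give, for arbitrary $X$,
\[
N\delta(T+\mathcal U)=(NRj)'+\rho\,(N''R+NR''+N'R')\ .
\]
Consequently
\begin{equation}\label{ham}
-(R\rho)''+R'\rho'+\delta(T+\mathcal U)=-\frac{(N\mathcal C(X))'}N\ .
\end{equation}
The left-hand side is the linearized $tt$ equation, so $N\mathcal C$ is constant in both $t$ and $x$ for a solution. Varying Eq.~\eqref{running} shows that $-R'\mathcal C=\delta M+\varpi\,\delta n$, up to terms that decay with $u$. Hence $\mathcal C=0$ at fixed mass and charge, which is Eq.~\eqref{mom}.

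Now take $\tilde X\in\mathcal H$ with $\tilde a$ and $\tilde b$ compactly supported; such elements are dense. Multiply the linearized equations for $R,u,n$ by the components of $\tilde X$, add them, and integrate over $[-L,L]$. After an integration by parts, the bulk term containing $\nu$ is $\nu$ times Eq.~\eqref{ham} evaluated on $\tilde X$, and so it vanishes. The other bulk terms are the second variation of the static part of $\mathcal L$ at fixed $N$,
\begin{equation}\label{second}
\int\left\{2N'\rho\rho'+N\big[\rho'^2+\delta^2(T+\mathcal U)\big]\right\}dx\ ,
\end{equation}
polarized on $(X,\tilde X)$, and the integral in Eq.~\eqref{K} polarized on $(\ddot X,\tilde X)$. For large $L$, their sum equals
\begin{equation}
\Big[RN^2\tilde\beta\Big(\frac\nu N\Big)'-RN\nu\tilde\beta'+\tilde\rho\,(N\rho)'+\delta\tilde u\;\delta(NR^2u')\Big]_{-L}^L\ .
\end{equation}
By Eq.~\eqref{xx}, $\nu$ grows at most linearly. Also $N'=O(R^{-2})$, $\rho$ is bounded, and $\tilde\beta'$ and $\delta\tilde u$ decay exponentially. Let $L\to\infty$ along a sequence on which $a_y$, $b$ and $S$ are bounded at $x=\pm L$. Only the first term survives, and by Eq.~\eqref{xx} it equals $R\tilde\beta\ddot\beta/J+o(1)$. This is the boundary term of Eq.~\eqref{K}.

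To bring Eq.~\eqref{second} to the form \eqref{A}, insert $\rho'=\rho N'/N+j$ and use
\begin{equation}
\delta^2\Big(\frac{n'^2}{2R^2u^2}+\frac{R^2u^2}2\Big)=S^2+(1-w^2)(a^2+2Ru\rho\,\delta u)\ .
\end{equation}
The remaining terms of $T+\mathcal U$ are differentiated directly. Both forms are bounded on $\mathcal H$ by Eqs.~\eqref{Qform} and \eqref{forms}, so Eq.~\eqref{weak} follows by density.

\section{Positivity of the wall energy}\label{app:wall}

We prove Eq.~\eqref{coercive} on $y\ge0$, with $b(0)=0$.

We begin with the limit problem and drop the subscript $*$. Let $a\in H^1(0,\infty)$ satisfy $\int|v|a^2dy<\infty$ and $\int Ua\,dy=0$. Put $m=2\int_0^yUa\,dy$ and $\zeta=m/U^2$; this is, up to sign, the Lagrangian displacement of the density $U^2$. We claim that
\begin{equation}\label{SNpos}
\int_0^\infty\big(a_y^2-va^2-\sigma^2m^2\big)dy\ge\frac32\int_0^\infty\big(1-\sigma^2P^2\big)\zeta_y^2\,dy\ .
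\end{equation}
Suppose first that $a$ is smooth with bounded support, so that the same is true of $\zeta$. With $h=U_y/U$ we have $a/U=\zeta_y/2+h\zeta$ and $h(0)=\zeta(0)=0$. Integrations by parts give
\begin{align}
\int(a_y^2-va^2)\,dy&=\int U^2\big(\tfrac12\zeta_{yy}+h\zeta_y+h_y\zeta\big)^2dy\nonumber\\
&=\int U^2\Big[\tfrac14\zeta_{yy}^2-\tfrac32h_y\zeta_y^2+\big(h_y^2+hh_{yy}+\tfrac12h_{yyy}\big)\zeta^2\Big]dy\ .
\end{align}
Differentiating $h_y+h^2=-v$ twice shows that the coefficient in parentheses equals $\sigma^2U^2$. The last term is therefore $\sigma^2\int m^2dy$. The first integral in Eqs.~\eqref{SN} gives $-U^2h_y=1-\sigma^2P^2$, and Eq.~\eqref{SNpos} follows.

For general $a$, approximate by such functions, restoring $\int Ua\,dy=0$ with a small multiple of a fixed bump. The left-hand side of Eq.~\eqref{SNpos} is continuous because $|m|\le Ce^{-2y}\|a\|_{L^2}$, and Fatou's lemma applies to the right-hand side. Since $P<1/\sigma$, the left-hand side is strictly positive unless $\zeta_y=0$, that is, unless $a=0$.

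Now let $\ep>0$. By Eqs.~\eqref{bounds}, $(rU)(y')\le Ce^{-(y'-y)}(rU)(y)$ for $y'\ge y\ge0$. Integrating $(rUb)_y=rU(S+2wa)$ from infinity, we obtain
\[
|b(y)|\le C\int_y^\infty e^{-(y'-y)}|S+2wa|\,dy',\qquad\|b\|_{L^2}\le C\big(\|S\|_{L^2}+\|a\|_{L^2}\big)\ .
\]
Together with $\Pi>9$ for $y\ge y_0$, this gives
\begin{equation}\label{garding}
\mathcal Q\ge c\|X\|^2-C\int_0^{y_0}a^2dy-C\int_0^\infty U^2b^2dy\ .
\end{equation}

If Eq.~\eqref{coercive} failed, there would be a sequence $\ep\to0$ with $\|X\|=1$ and $\limsup\mathcal Q\le0$. The functions $a$ and $b$ are bounded in $L^2$ and locally in $H^1$. Along a subsequence they converge weakly and locally uniformly. The last two integrals in Eq.~\eqref{garding} converge, by the uniform decay of $U$, so the limit $(a,b)$ is not zero.

Since $\|S\|_{L^2}\le\ep$, the limit function $m=U_*b$ satisfies $m_y=2U_*a$, with $m(0)=m(\infty)=0$. Hence $\int U_*a\,dy=0$ and $a\neq0$. Locally uniformly, $N,w\to1$ and $\Pi\to-v_*$, and the first three terms of Eq.~\eqref{Qform} are nonnegative for $y\ge y_0$. Weak lower semicontinuity then gives $\int|v_*|a^2dy<\infty$ and
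\begin{equation}
\int_0^\infty\big(a_y^2-v_*a^2-\sigma^2m^2\big)dy\le\liminf\mathcal Q\le0\ .
\end{equation}
This contradicts the strict positivity proved above, and Eq.~\eqref{coercive} follows.

\end{document}
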